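\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Simultaneous $\mathbb{Q}$-smoothing of elephants]
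{A short proof of Sano's theorem on elephants of $\mathbb{Q}$-Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano showed that a $\bQ$-Fano $3$-fold together with an anticanonical divisor with isolated singularities deforms to a $\bQ$-Fano $3$-fold with quotient singularities together with a Du Val anticanonical divisor.
We give a direct proof which uses no earlier smoothing or unobstructedness theorem for Fano $3$-folds.
It consists of one global vanishing statement and one estimate for a valuation on the index one cover.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\bC$, in the analytic topology.

By a {\it $\bQ$-Fano $3$-fold} we mean a terminal projective $3$-fold $X$ with $-K_X$ ample. Its {\it elephants} are the divisors $D\in|{-}K_X|$.

When $X$ is Gorenstein, a general elephant is Du Val by Shokurov and Reid (\cite{Shokurov}, \cite{ReidKa}), and $X$ is smoothable by Namikawa (\cite{NamFano}).
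When $X$ is not Gorenstein, all of its elephants may be worse than Du Val.
Alt{\i}nok, Brown and Reid predicted that deformation removes this defect.

\begin{conj}[{\cite[4.8.3]{ABR}}]
For every elephant $D$ of a $\bQ$-Fano $3$-fold $X$, the pair $(X,D)$ has a simultaneous $\bQ$-smoothing.
That is, it deforms to a pair whose only singularities are of the form $\frac1r(b,-b)\subset\frac1r(1,b,-b)$ (see Definition \ref{def:vsmooth}).
\end{conj}

Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Sano \cite[Theorem 1.3]{SanoEl}}]\label{thm:intro}
If an elephant $D$ of a $\bQ$-Fano $3$-fold $X$ has only isolated singularities, then $(X,D)$ has a simultaneous $\bQ$-smoothing.
Consequently $X$ has a $\bQ$-smoothing.
\end{thm}

The proof in \cite{SanoEl} is the only earlier one that we know. It rests on four previous theorems:
\begin{itemize}
\item $X$ deforms to a $3$-fold with only quotient and $A_{1,2}/4$-singularities (\cite{SanoII}, building on \cite{NamSt}, \cite{Minagawa}, \cite{SanoI});
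\item the conjecture holds when $D$ is Du Val (\cite[Theorem 1.9]{SanoI});
\item deformations of $(X,D)$ are unobstructed (\cite{SanoI});
\item $D$ can be chosen Du Val at the Gorenstein points of $X$ (\cite{Takagi}).
\end{itemize}
It then treats the two remaining kinds of singular points by studying deformations of their weighted blow-ups and of specially chosen resolutions.

We use none of these four theorems, and we never deform a blow-up.
Apart from general facts of deformation theory, our inputs are the classification of terminal singularities and the classical vanishing theorems stated in Section \ref{sec:prelim}.
The recent smoothing theorems in \cite{FL}, \cite{Tenie} and \cite{Imagi} concern Gorenstein varieties and do not cover Theorem \ref{thm:intro}.

\subsection{Strategy of the proof}

Call $p\in X$ {\it bad} if the index one cover of $X$ at $p$, or the inverse image of $D$ in it, is singular.
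A bad point determines a singular hypersurface germ $(g=0)$, whose Tjurina algebra we denote by $T_p$.

First we choose a sheaf $\cG$ of logarithmic $2$-forms on a log resolution of $(X,D)$ such that $H^2(\cG)=0$.
A single Mayer--Vietoris sequence then gives two facts. The pair is unobstructed, and every local first order deformation globalizes up to an error which comes from a local class in $H^1(\cG)$.

The main step is to show that this error lies in $\fm T_p$, and in $\fm^2T_p$ if $p\in D$ (Lemma \ref{lem:key}).
We wedge a cocycle of $2$-forms with the differentials of the coordinates. The resulting cocycles of $3$-forms split by Kawamata--Viehweg vanishing.
This writes the error as a combination of the partial derivatives of $g$ whose coefficients have controlled poles, and one valuation bounds its order.

It follows that at each bad point some global first order deformation has its class outside $\fm^2T_p$.
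For a general member of a versal family, however, a bad point would move along a section, which forces all these classes into $\fm^2T_p$.
So the general member has no bad point.

Several ideas are borrowed.
Globalizing deformations by logarithmic $2$-forms goes back to Namikawa and Steenbrink, and for $p\notin D$ Lemma \ref{lem:key} amounts to a case of \cite[Theorem 1.1]{NamSt}.
The use of the affineness of $X\setminus D$ is Sano's, as is the conclusion of Lemma \ref{lem:key} at the quotient and $A_{1,2}/4$-points treated in \cite[Section 3.4]{SanoEl}.
Passing to a general member is an elementary form of the stratification argument in \cite{NamSt} (see also \cite{Imagi}).
For Gorenstein Fano varieties, unobstructedness is deduced from vanishing theorems in \cite{NamFano}, \cite{FL} and \cite{Tenie}.
Wedging with coordinate differentials is used for a different extension problem in \cite{KS}, and on a smooth cover our estimate is close to the bounds on the order of Hodge ideals in \cite{MP}.
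Our contribution is the direct proof of Lemma \ref{lem:key} at all terminal points at once, for a sheaf which also yields unobstructedness. This is what makes the earlier reductions unnecessary.

\section{Preliminaries on terminal singularities and deformations}\label{sec:prelim}

From now on $(X,D)$ is as in Theorem \ref{thm:intro}.
The set $\Sigma:=\Sing X\cup\Sing D$ is finite. Put
\[
X':=X\setminus\Sigma,\qquad D':=D\cap X',\qquad \Theta:=\Theta_{X'}(-\log D').
\]
Fix a rational $3$-form $\sigma$ with divisor $-D$. Contraction with $\sigma$ identifies $\Theta$ with $\Omega^2_{X'}(\log D')$.

\subsection{Index one covers}

We need the following part of the classification.

\begin{thm}[{\cite{Mori}, \cite[(3.2), (5.2), (6.1)]{YPG}}]\label{thm:class}
Let $p$ be a point of index $r$ on a terminal $3$-fold and let $G:=\mathbb{Z}_r$.
Then $p$ has a small Stein neighborhood $U=V/G$, where the index one cover $V=(f=0)$ is a hypersurface in a ball of $\bC^4$ with $\mult_0f\le2$.
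The group acts diagonally, $f$ is semi-invariant, and $V':=V\setminus0$ is smooth with free $G$-action. Moreover:
\begin{enumerate}
\item[(i)] If $V$ is singular and $f$ is not invariant, then $r=4$, the coordinates have weights $(1,3,2,1)$, and $f$ has weight $2$.
\item[(ii)] If $V$ is smooth and $r>1$, then $V$ is a neighborhood of $0\in\bC^3$ with weights $(1,b,-b)$, where $b$ is prime to $r$.
\end{enumerate}
\end{thm}

For $p\in X$ we use this notation, adding the subscript $p$ when necessary, and put $U':=U\setminus p$.
Choose a semi-invariant generator $\omega$ of the canonical sheaf of $V$ and write the pull-back of $\sigma$ as
\[
\sigma=\omega/h .
\]
Then $\Delta:=(h=0)$ is the inverse image of $D$, and it is smooth outside $0$.
The group acts on $h$ and $\omega$ by the same faithful character. In particular $h$ has weight $1$ in case (ii).
If $p\notin D$, then $r=1$ and we take $U$ disjoint from $D$.

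\begin{defn}\label{def:vsmooth}
The point $p$ is {\it bad} if $V$ or $\Delta$ is singular at $0$. The pair is {\it V-smooth} if it has no bad point.
A {\it simultaneous $\bQ$-smoothing} is a deformation $(\cX,\cD)$ of $(X,D)$ over a disc such that $\cD_t\in|{-}K_{\cX_t}|$ and $(\cX_t,\cD_t)$ is V-smooth for all $t\ne0$.
\end{defn}

At a singular point of a V-smooth pair we may take $h$ as a coordinate, so the pair is locally $\frac1r(b,-b)\subset\frac1r(1,b,-b)$.

\subsection{Deformations of the pair}

In a deformation of a pair, both spaces are required to be flat over the base.
The next lemma is standard (cf.\ \cite{Schl}, \cite[12.1]{KM}, \cite{SanoI}). We recall the proof.

\begin{lem}\label{lem:def}
Let $S$ be the spectrum of an Artin local $\bC$-algebra $A$.
\begin{enumerate}
\item[(i)] Every deformation of $(X',D')$ over $S$ extends uniquely to a deformation of $(X,D)$.
In particular, the space of first order deformations is $T^1_{(X,D)}=H^1(X',\Theta)$.
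\item[(ii)] The deformations of $(U,D\cap U)$ over $S$ are exactly the quotients by $G$ of the pairs
\[
\cV=(\mathbf f=0)\ \supset\ \boldsymbol\Delta=(\mathbf f=\mathbf h=0),
\]
where $\mathbf f,\mathbf h$ are semi-invariant liftings of $f,h$ over $S$.
\end{enumerate}
Near $p$, statement {\rm(ii)} also holds when $S$ is a germ of a manifold.
\end{lem}

\begin{proof}
The quotients in (ii) are flat, because $\cV$ and $\boldsymbol\Delta$ are flat and the invariants form a direct summand.

Conversely, a deformation of $(U',D\cap U')$ lifts to an equivariant deformation $(\cV',\boldsymbol\Delta')$ of the \'etale cover $V'$ and its divisor.
Since $V$ is a Cohen--Macaulay Stein $3$-fold, we have $H^0(V',\cO)=H^0(V,\cO)$ and $H^1(V',\cO)=0$.
Both $\cO_{\cV'}$ and the ideal of $\boldsymbol\Delta'$ are flat deformations of the sheaf $\cO_{V'}$.
By induction on the length of $A$, their modules of global sections are therefore $A$-flat and commute with base change.
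So the coordinates lift to $\cV'$, and $h$ lifts to an equation $\mathbf h$ of $\boldsymbol\Delta'$.
By flatness, the relations among the lifted coordinates are generated by a lifting $\mathbf f$ of $f$.
Averaging makes all the liftings semi-invariant. This extends the given deformation over $p$ in the form (ii).
The extension is unique: since $\cO_U$ and $\cO_U(-D)$ have depth at least $2$ at $p$, their flat deformations are the push-forwards of their restrictions to $U'$.
This proves (i) and (ii).

Now let $(\cX,\cD)$ be a deformation over a smooth germ $S$ with coordinates $s$.
Making the above choices compatibly on the infinitesimal neighborhoods of $0\in S$, we obtain formal series $\mathbf f,\mathbf h$ such that $\widehat\cO_{\cX,p}=R^G$ for $R:=\bC[[x,s]]/(\mathbf f)$.
The completion of the divisorial sheaf $\cO_{\cX}(-i\cD)$ is $(\mathbf h^iR)^G$.
Hence $r\cD$ is Cartier at $p$, and the cyclic cover $\cV$ given by the algebra $\bigoplus_{i=0}^{r-1}\cO_{\cX}(-i\cD)$ has complete local ring $R$.
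Thus $\cV$ is a flat equivariant deformation of $V$ on which $\cD$ pulls back to a Cartier divisor. Lifting the coordinates to $\cV$ gives convergent $\mathbf f$ and $\mathbf h$.
\end{proof}

\subsection{Vanishing theorems}

\begin{thm}\label{thm:van}
The following hold.
\begin{enumerate}
\item[(i)] {\rm(Deligne; see \cite[Theorem 3.2]{EV})}
Let $Y$ be a smooth projective variety and let $B_\infty,E$ be disjoint reduced SNC divisors on $Y$. Then the spectral sequence
\[
H^j\bigl(Y,\Omega^i_Y(\log(B_\infty+E))(-E)\bigr)\Rightarrow H^{i+j}(Y\setminus B_\infty,E;\bC)
\]
degenerates at the first page.
\item[(ii)] {\rm(Artin; see \cite[Section 3.1]{Laz})}
An affine variety $Y$, possibly singular, satisfies $H^i(Y,\bC)=0$ for $i>\dim Y$.
\item[(iii)] {\rm(Kawamata--Viehweg; see \cite{Nak87} for the analytic case)}
Let $\nu\colon\tilde V\to V$ be a projective resolution of a normal Stein space and let $M$ be a $\nu$-nef $\bQ$-divisor with SNC support.
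Then $H^1(\tilde V,\cO(K_{\tilde V}+\lceil M\rceil))=0$.
\end{enumerate}
\end{thm}

\section{Smoothing an elephant with isolated singularities}

\subsection{The global vanishing}

Let $\mu\colon\tilde X\to X$ be any projective resolution which is an isomorphism over $X'$ and for which $B:=\mu^{-1}(D\cup\Sigma)$ is an SNC divisor.
Then $B$ is the disjoint union of $B_\infty:=\mu^{-1}(D)$ and $E:=\mu^{-1}(\Sigma\setminus D)$, all taken reduced. Put
\[
\cG:=\Omega^2_{\tilde X}(\log B)(-E),\qquad\text{so that}\quad \cG|_{X'}=\Theta .
\]
We take the neighborhoods $U_p$ for $p\in\Sigma$ disjoint and put $\tilde U_p:=\mu^{-1}(U_p)$.

\begin{prop}\label{prop:global}
The following hold.
\begin{enumerate}
\item[(i)] For $p\in\Sigma$, the space $H^1(U'_p,\Theta)$ is the sum of the images of $T^1_{(X,D)}$ and $H^1(\tilde U_p,\cG)$.
\item[(ii)] Deformations of $(X,D)$ are unobstructed.
\end{enumerate}
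\end{prop}

\begin{proof}
Since $D$ is ample, $X\setminus D$ is affine. Hence
\[
H^4(\tilde X\setminus B_\infty,E;\bC)=H^4(X\setminus D,\Sigma\setminus D;\bC)=H^4(X\setminus D,\bC)=0,
\]
and Theorem \ref{thm:van} (i) gives $H^2(\tilde X,\cG)=0$.
The Mayer--Vietoris sequence of $\tilde X=X'\cup\bigsqcup_p\tilde U_p$ now shows that
\[
H^i(X',\Theta)\oplus\bigoplus_pH^i(\tilde U_p,\cG)\longrightarrow\bigoplus_pH^i(U'_p,\Theta)
\]
is surjective for $i=1$ and injective for $i=2$. The surjectivity gives (i).

By Lemma \ref{lem:def} (i), the obstruction to lifting a deformation of $(X,D)$ along a small extension is that of the smooth pair $(X',D')$, and lies in $H^2(X',\Theta)$.
Its restriction to each $U'_p$ vanishes, since the equations $\mathbf f,\mathbf h$ of Lemma \ref{lem:def} (ii) can be lifted.
By the injectivity, the obstruction is zero.
\end{proof}

\subsection{First order deformations at a bad point}

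Let $p$ be a bad point. We attach to it a function $g$ of $n$ variables with $\mult_0g\ge2$, a sheaf $\cT$ on $V'$, four $1$-forms $\gamma_i$ and four functions $c_i$. We write $\partial_i:=\partial/\partial x_i$.

\smallskip
\noindent{\bf (Case A)} $V$ is singular. Put $n:=4$, $g:=f$, $\cT:=\Theta_{V'}$ and
\[
\gamma:=(dx_1,dx_2,dx_3,dx_4),\qquad c:=(\partial_1f,\partial_2f,\partial_3f,\partial_4f).
\]

\noindent{\bf (Case B)} $V$ is smooth and $\Delta$ is singular. Regard $V$ as open in $\bC^3$. Put $n:=3$, $g:=h$, $\cT:=\Theta_{V'}(-\log\Delta)$ and
\[
\gamma:=(dx_1,dx_2,dx_3,dh/h),\qquad c:=(\partial_1h,\partial_2h,\partial_3h,-h).
\]

In both cases we have an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow\cT\xrightarrow{\ \gamma\ }\cO_{V'}^{\oplus4}\xrightarrow{\ c\ }\cO_{V'}\longrightarrow0 .
\end{equation}
Let $\fm\subset\cO_{V,0}$ be the maximal ideal and let $J:=(c_1,\dots,c_4)\subset\fm$.
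Since $H^1(V',\cO)=0$, the coboundary map of \eqref{eq:normal} is an isomorphism
\[
\delta\colon T_p:=\cO_{V,0}/J\xrightarrow{\ \sim\ }H^1(V',\cT).
\]
With the appropriate sign convention, $\delta(a)$ is the Kodaira--Spencer class of the deformation $(g+ta=0)$.
Pulling back to $V'$ and applying $\delta^{-1}$, we obtain a map
\[
\tau_p\colon H^1(U',\Theta)\longrightarrow T_p .
\]
Thus $\tau_p$ records how a first order deformation changes the equation $g$.
We also apply $\tau_p$ to classes on $X'$ and on $\tilde U$, by first restricting them to $U'$. Put
\[
I_p:=\begin{cases}\fm^2T_p&\text{if }p\in D,\\ \fm T_p&\text{if }p\notin D.\end{cases}
\]

\begin{lem}\label{lem:exists}
The image of $\tau_p$ is not contained in $I_p$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:def} (ii), the image contains the class of every semi-invariant function with the same weight as $g$.
If $g$ is invariant, take the function $1$.

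Otherwise $r>1$, so $p\in D$.
By Theorem \ref{thm:class}, no coordinate is invariant, and some coordinate $z$ has the same weight as $g$.
Then no monomial $zx_i$ occurs in $g$, so $z$ does not occur in the linear part of any $c_i$. Hence $z\notin\fm^2+J$.
\end{proof}

\subsection{Classes which extend to the resolution}

\begin{lem}\label{lem:key}
We have $\tau_p(\eta)\in I_p$ for every $\eta\in H^1(\tilde U,\cG)$.
\end{lem}

\begin{proof}
After pulling back to $V$, the group plays no role. So we may shrink $V$ and change coordinates freely.

\smallskip
\noindent{\bf (Step 1)} {\it A valuation.}
By the splitting lemma we may assume that
\[
g=x_1^2+\dots+x_k^2+\varphi(x_{k+1},\dots,x_n),\qquad\mult_0\varphi\ge3 .
\]
Here $0\le k\le n$, and $k\ge1$ in Case A.
Put $w_i:=3$ for $i\le k$ and $w_i:=2$ for $k<i\le n$. In Case B also put $w_4:=0$.

In Case B, let $v$ be the monomial valuation with $v(x_i)=w_i$ for $i=1,2,3$.
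In Case A, the map $(x_2,x_3,x_4)$ makes $V$ a double cover of a neighborhood of $0\in\bC^3$, and we let $v$ be an extension of the monomial valuation with $v(x_i)=w_i$ for $i=2,3,4$.
The equation $g=0$ then gives $v(x_1)\ge3=w_1$. In both cases
\begin{equation}\label{eq:ci}
v(c_i)\ge6-w_i\qquad(i=1,\dots,4).
\end{equation}
We have $\fm^2+J=\fm^2+(x_1,\dots,x_k)$, and $v\ge3$ on this ideal, whereas $v=2$ on nonzero linear forms in $x_{k+1},\dots,x_n$. Hence, for $a\in\cO_{V,0}$,
\begin{equation}\label{eq:test}
v(a)>0\ \Rightarrow\ a\in\fm,\qquad\qquad v(a)>2\ \Rightarrow\ a\in\fm^2+J .
\end{equation}

Write $v=\lambda^{-1}\ord_P$, where $P$ is a prime divisor over $0\in V$.
For a meromorphic $3$-form $\theta$, put $v(\theta):=\lambda^{-1}(\ord_P\theta+1)$.
For a monomial valuation on $\bC^3$, the value of the standard volume form is the sum of the three weights. By the ramification formula, this value does not change under pull-back by a finite map.
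Up to a unit, $\omega$ is $dx_2\wedge dx_3\wedge dx_4/x_1$ in Case A and $dx_1\wedge dx_2\wedge dx_3$ in Case B. Therefore
\begin{equation}\label{eq:omega}
v(\omega)\le\begin{cases}w_2+w_3+w_4-3&\text{in Case A},\\ 9&\text{in Case B}.\end{cases}
\end{equation}

\smallskip
\noindent{\bf (Step 2)} {\it From $2$-forms to $3$-forms.}
Take a projective resolution $\nu\colon\tilde V\to V$, isomorphic over $V'$, which is high enough that
\begin{itemize}
\item $P$ is a divisor on $\tilde V$, and $\tilde V\to U$ factors through $\tilde U$;
\item $B_V:=\nu^{-1}(\Delta\cup\{0\})$ is an SNC divisor;
\item the ideal $(x_1^{6/w_1},\dots,x_n^{6/w_n})\cO_{\tilde V}$ is invertible.
\end{itemize}
Write this ideal as $\cO_{\tilde V}(-6F)$ with a $\bQ$-divisor $F$.
Then $-F$ is $\nu$-nef, $\operatorname{div}(x_i)\ge w_iF$ for $i\le n$, and $\coeff_PF=\lambda$. Put
\[
\cL_i:=\cO_{\tilde V}\bigl(K_{\tilde V}+\lceil\tfrac16\nu^*\Delta-w_iF\rceil\bigr)\qquad(i=1,\dots,4).
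\]
By Theorem \ref{thm:van} (iii), we have $H^1(\tilde V,\cL_i)=0$.
A meromorphic $3$-form $\theta$ is a section of $\cL_i$ if and only if
\begin{equation}\label{eq:Li}
\ord_Q\theta+1>w_i\coeff_QF-\tfrac16\ord_Qh
\end{equation}
for all prime divisors $Q$.

We claim that $\gamma_i\wedge\psi$ is a section of $\cL_i$ whenever $\psi$ is the pull-back of a local section of $\cG$.
Only the components $Q$ of $B_V$ need to be checked. Let $y$ be an equation of $Q$ at a general point.
The forms $\psi$ and $dh/h$ are logarithmic there, and $dx_i$ is $y^{\ord_Qx_i}$ times a logarithmic form. Thus
\[
\ord_Q(\gamma_i\wedge\psi)+1\ge w_i\coeff_QF .
\]
If $p\in D$, then $\ord_Qh>0$, and \eqref{eq:Li} follows.
If $p\notin D$, then $\psi$ is $y$ times a logarithmic form because of the twist by $-E$. So the last inequality is strict, and \eqref{eq:Li} follows again.

\smallskip
\noindent{\bf (Step 3)} {\it The estimate.}
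Pull back a \v Cech cocycle representing $\eta$ to a cocycle $(\psi_{\alpha\beta})$ on an open cover $\{W_\alpha\}$ of $\tilde V$.
Over $V'$, the form $\psi_{\alpha\beta}$ is the contraction of $\sigma$ with a section $\xi_{\alpha\beta}$ of $\cT$, and
\[
\gamma_i(\xi_{\alpha\beta})\,\sigma=\gamma_i\wedge\psi_{\alpha\beta}.
\]
By Step 2, the right hand side is a cocycle in $\cL_i$, hence a coboundary.
So there are meromorphic functions $u_{i,\alpha}$ on $W_\alpha$ such that
\[
\gamma_i(\xi_{\alpha\beta})=u_{i,\beta}-u_{i,\alpha},\qquad u_{i,\alpha}\,\sigma\in H^0(W_\alpha,\cL_i).
\]
They are holomorphic over $V'$, where $\sigma$ generates $\cL_i$.
Since $\sum_ic_i\gamma_i=0$, the function
\[
a:=\sum_{i=1}^4c_i\,u_{i,\alpha}
\]
does not depend on $\alpha$. It is holomorphic on $V'$, hence on $V$.
By the definition of the coboundary map, $\delta(a)$ is the class of $(\xi_{\alpha\beta})$. In other words, $a$ represents $\tau_p(\eta)$.

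Choose $W_\alpha$ meeting $P$. For $Q=P$, the inequality \eqref{eq:Li} reads
\[
v(u_{i,\alpha})+v(\omega)-v(h)>w_i-\tfrac16v(h).
\]
Combining this with \eqref{eq:ci}, we obtain
\[
v(a)>6+\tfrac56\,v(h)-v(\omega).
\]

We conclude by \eqref{eq:test} and \eqref{eq:omega}.
In Case B we have $v(h)\ge6$ and $v(\omega)\le9$, so $v(a)>2$.
In Case A we have $v(\omega)\le6$, so $v(a)>0$.
This suffices if $p\notin D$, and also if $k=4$, since then $J=\fm$.
If $p\in D$ and $k\le3$, then $v(h)\ge2$ and $v(\omega)\le5$, so again $v(a)>2$.
\end{proof}

\begin{cor}\label{cor:first}
For every bad point $p$, we have $\tau_p(T^1_{(X,D)})\not\subset\fm^2T_p$.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{prop:global} (i) and Lemma \ref{lem:key} would put the whole image of $\tau_p$ in $I_p$, contrary to Lemma \ref{lem:exists}.
\end{proof}

\subsection{Proof of the theorem}

Embed $X$ in some $\mathbb{P}^N$.
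Let $S$ be a sufficiently small connected neighborhood of the point $0:=[D\subset X]$ in the Hilbert scheme of nested pairs of subschemes of $\mathbb{P}^N$, and let $(\cX,\cD)\to S$ be the universal family.
Theorem \ref{thm:intro} is contained in the following statement.

\begin{thm}\label{thm:main}
The space $S$ is smooth, and each fiber $(\cX_s,\cD_s)$ is a $\bQ$-Fano $3$-fold with an elephant.
The fibers are V-smooth outside a proper closed analytic subset of $S$.
In particular, $(X,D)$ has a simultaneous $\bQ$-smoothing.
\end{thm}

\begin{proof}
{\bf (Step 1)} {\it The family.}
Kawamata--Viehweg vanishing on $X$ gives $H^i(X,\cO_X)=H^i(X,\cO_X(1))=0$ for $i>0$.
So the line bundle $\cO(1)$ and its sections lift whenever an infinitesimal deformation of $X$ is lifted.
This means that the forgetful map from embedded to abstract deformations of $(X,D)$ is smooth.
Hence $S$ is smooth by Proposition \ref{prop:global} (ii), and the Kodaira--Spencer map at $0$ is onto $T^1_{(X,D)}$.

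For each $p\in\Sigma$, Lemma \ref{lem:def} gives a cover $(\cV_p,\boldsymbol\Delta_p)$ of the family near $p$.
Let $N_p\subset\cV_p$ be the set of points at which $\cV_p\to S$ or $\boldsymbol\Delta_p\to S$ is not smooth.
After shrinking, $N_p$ and the locus of nontrivial stabilizers are finite over $S$, and $\cX$ and $\cD$ are smooth over $S$ outside these charts.

The charts show that $\cD$ is $\bQ$-Cartier and that $K_{\cX/S}+\cD$ is Cartier, since $\omega/h$ lifts to an invariant generator.
As $H^1(X,\cO_X)=0$, the latter divisor is trivial on all fibers near $X$.
Ampleness and terminality (\cite[Chapter VI]{Nak04}) are preserved by small deformations.
Thus every fiber satisfies the hypotheses of Theorem \ref{thm:intro}, and everything proved so far applies to it. In particular,
\begin{equation}\label{eq:KS}
\text{the Kodaira--Spencer map at $s$ is onto }T^1_{(\cX_s,\cD_s)}\text{ for all }s\in S .
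\end{equation}

The stabilizer of a point of a fiber of $\cV_p$ acts freely on a punctured neighborhood in that fiber, and faithfully on the generator of the canonical sheaf.
So the charts give the index one covers at all points of the fibers, and the bad points of the fibers are exactly the images of the points of the sets $N_p$.

\smallskip
\noindent{\bf (Step 2)} {\it The general fiber.}
The image of each $N_p$ in $S$ is a closed analytic subset. Suppose that it is all of $S$ for some $p$.
Then the finite map $N_p\to S$ has a holomorphic section $\phi$ over a nonempty open set $S'\subset S$.
Shrinking $S'$, we may assume that the points $\phi(s)$ are all in Case A or all in Case B.

Fix $s_1\in S'$, and let $q\in\cX_{s_1}$ be the image of $\phi(s_1)$.
Near $\phi(s_1)$, let $\mathbf g(x,s)$ be the equation of $\cV_p\subset\bC^4\times S$ in Case A, and of $\boldsymbol\Delta_p\subset\cV_p\simeq\bC^3\times S$ in Case B.
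After translating the coordinates by $\phi(s)$, the hypersurface $(\mathbf g(x,s)=0)$ is singular at $x=0$ for every $s$.
Hence $\mathbf g\in(x_1,\dots,x_n)^2$, and the same holds for the derivatives of $\mathbf g$ with respect to $s$.
By \eqref{eq:KS}, this says that
\[
\tau_q\bigl(T^1_{(\cX_{s_1},\cD_{s_1})}\bigr)\subset\fm^2T_q ,
\]
which contradicts Corollary \ref{cor:first} for the pair $(\cX_{s_1},\cD_{s_1})$.

Therefore the union $Z$ of the images of the sets $N_p$ is a proper closed analytic subset of the manifold $S$.
Choose a small disc in $S$ through $0$ which meets $Z$ at most in $0$.
The restriction of $(\cX,\cD)$ to this disc is a simultaneous $\bQ$-smoothing.
\end{proof}

\section{An example}

The following example explains why we pass to a general fiber instead of integrating a class given by Corollary \ref{cor:first}.

\begin{eg}
On $\bC^3/\mathbb{Z}_2(1,1,1)$, consider the anticanonical divisor defined by
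\[
h=x(x^2+y^2+z^2)+y^3 .
\]
Its inverse image is the cone over a smooth plane cubic.
The semi-invariant functions $x$ and $x+z^3$ have the same nonzero class in $T_p/\fm^2T_p$.

For $t\ne0$, the surface $(h+t(x+z^3)=0)$ is smooth.
Indeed, at a singular point Euler's formula gives $x=0$. The derivatives in $y$ and $z$ then give $y=z=0$, and there the derivative in $x$ equals $t$.
On the other hand, $(h+tx=0)$ is singular at $(0,0,\pm\sqrt{-t})$.

So the class of a deformation modulo $\fm^2$ does not decide whether it is a smoothing.
In particular, the first lemma of \cite[Section 2.4]{SanoEl} needs a further hypothesis. The proof above does not depend on that lemma.
\end{eg}

\end{document}
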